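\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of the Gumbel limit for the largest entry of a random tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be the rows of an $n\times p$ matrix with i.i.d.\ standardized entries, and let $W_n$ be the largest absolute off-diagonal entry of the tensor $n^{-1/2}\sum_{k=1}^nX_k^{\otimes m}$, where $m\ge2$ is fixed. Jiang and Xie proved that $W_n^2-2m\log p+\log\log p$ has a Gumbel limit in an ultra-high dimensional case, $\log p=o(n^\beta)$, and in a polynomial case, $p=O(n^\alpha)$. We derive both theorems from one short argument, a Lindeberg replacement in the Laplace transform of a sum of exponentials. The proof is self-contained and needs no Poisson approximation, no moderate deviation theorem and no estimate of joint tail probabilities. In the polynomial case it also lowers their moment assumption, from order $4m\alpha+2$ with a logarithmic factor to order $2m\alpha+2$. This order is the best possible.
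\end{abstract}

\section{Introduction}

Consider a data matrix $(x_{ki})_{1\le k\le n,\,1\le i\le p}$ with i.i.d.\ entries of mean zero and variance one. For a fixed integer $m\ge2$, its rows $X_1,\dots,X_n$ define the tensor
\[
\mathbf T=\sum_{k=1}^nX_k^{\otimes m}
=\Big(\sum_{k=1}^nx_{ki_1}\cdots x_{ki_m}\Big)_{1\le i_1,\dots,i_m\le p}.
\]
Our subject is the limit law, as $n$ and $p$ grow, of
\[
W_n=\max_{1\le i_1<\cdots<i_m\le p}\frac1{\sqrt n}\Big|\sum_{k=1}^nx_{ki_1}\cdots x_{ki_m}\Big|.
\]

The case $m=2$ concerns the sample covariance matrix. There the Gumbel limit is due to Jiang \cite{J}, for $p$ proportional to $n$. Zhou \cite{Z} weakened the moment assumption, Liu {\it et al.} \cite{LLS} allowed $p$ to grow polynomially, and Cai and Jiang \cite{CJ} allowed $\log p$ to grow like a power of $n$.

Jiang and Xie \cite{JX} obtained the limit for every $m$. Their proof applies the Stein--Chen method \cite{AGG}, which calls for the exact tail asymptotics of one entry and a bound on the joint tail of two overlapping entries. In the ultra-high dimensional case these come from Linnik's moderate deviation theorems. In the polynomial case they come from a further moderate deviation theorem, which is deduced by truncation from one of Cram\'er type. Heiny {\it et al.} \cite{HMY} extended the Gumbel limit to convergence of point processes, again using precise large deviations. Heiny and Kleemann \cite{HK} gave a general criterion for such convergence, whose hypotheses are the same two tail estimates.

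Another route is to invoke a central limit theorem over hyperrectangles. This theory was developed by Chernozhukov {\it et al.} \cite{CCK13,CCK17,CCK23}. Recent work on the optimal growth of the dimension includes \cite{AL,CD,NS}; in particular, \cite{NS} treats sub-Weibull coordinates with a nondegenerate covariance matrix. Heiny {\it et al.} \cite{HJPQ} take this route for related maxima. Where such a theorem applies it gives the Gumbel limit at once, but the difficulty then lies in the proof of that theorem.

Here we prove both theorems of \cite{JX} without using any of these results. For a threshold $\tau>0$, a constant $K\ge2$ and $v\in\R^d$, put
\begin{equation}\label{Z}
Z_K(v)=\sum_{j=1}^d\big(e^{K\tau(v_j-\tau)}+e^{K\tau(-v_j-\tau)}\big).
\end{equation}
The off-diagonal entries of $\mathbf T$ are uncorrelated. Taylor's formula therefore lets us replace them by independent normal variables in the Laplace transform of $Z_K$. For normal variables this transform reduces to a one-dimensional integral. A pointwise inequality then recovers the distribution of the maximum when $K\to\infty$.

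Several of the ingredients are well known. The replacement method is Lindeberg's \cite{L}. It was applied to sums of exponentials, and through them to maxima, by Chatterjee \cite{C}; see also Carmona and Hu \cite{CH}. Lemma \ref{taylor} is a variant, for unbounded increments, of the stability estimates for the smooth maximum in \cite{CCK13,CCK17}. Lemma \ref{gauss} is a form of the stable limit law for the random energy model at low temperature \cite{BKL}, and letting $K\to\infty$ reflects the behavior of stable laws of small index \cite{Cr}. Our contribution is to combine these ideas with $K$ held fixed while $n\to\infty$. This makes a plain replacement argument strong enough for the whole range of $p$ in \cite{JX}.

We write $\|v\|=\max_j|v_j|$ and $a\wedge b=\min\{a,b\}$. The indicator function is $I(\cdot)$, the standard normal density is $\varphi$, and limits are taken as $n\to\infty$ unless otherwise stated. Section 2 contains the statements and some comments, and Section 3 contains the proofs.

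\section{Main Results}

Let $m\ge2$ be fixed and let $p=p_n\to\infty$. Our standing assumption is that
\begin{equation}\label{iid}
\text{the $x_{ki}$ are i.i.d.\ with a fixed law, }\quad Ex_{11}=0,\quad Ex_{11}^2=1.
\end{equation}
Both theorems have the conclusion
\begin{equation}\label{gumbel}
P\big(W_n^2-2m\log p+\log\log p\le z\big)\to
\exp\Big\{-\frac{e^{-z/2}}{m!\sqrt{m\pi}}\Big\},\qquad z\in\R.
\end{equation}
The first is Theorem 1 of \cite{JX}.

\begin{theorem}\label{t1}
Suppose that \eqref{iid} holds and $Ee^{t_0|x_{11}|^\alpha}<\infty$, where $0<\alpha\le1$ and $t_0>0$. If $\log p=o(n^\beta)$ with $\beta=\alpha/(2m-\alpha)$, then \eqref{gumbel} holds.
\end{theorem}

The second contains Theorem 2 of \cite{JX}, which makes the stronger assumption that $E[|x_{11}|^{4m\alpha+2}\log^{2m\alpha+3/2}(1+|x_{11}|)]$ is finite.

\begin{theorem}\label{t2}
Suppose that \eqref{iid} holds and $E|x_{11}|^{2m\alpha+2}<\infty$, where $\alpha>0$. If $p=O(n^\alpha)$, then \eqref{gumbel} holds.
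\end{theorem}

Dividing by $\log p$ in \eqref{gumbel} gives the weak law of \cite{JX}.

\begin{corollary}
In the setting of either theorem, $W_n/\sqrt{\log p}\to\sqrt{2m}$ in probability.
\end{corollary}

We add four comments. The proofs do not depend on them.

\medskip
1. The way in which two index sets overlap plays no role below. Apart from the independence of the rows, we use only the tail of $x_{11}\cdots x_{1m}$ and the orthonormality of the products $x_{1i_1}\cdots x_{1i_m}$. Proposition \ref{main} is stated in this generality.

\medskip
2. The usual way to smooth a maximum is to replace it by $\kappa^{-1}\log\sum_je^{\kappa v_j}$, with an error of at most $\kappa^{-1}\log d$. Here $\log d$ has order $\tau^2$ and the maximum fluctuates on the scale $1/\tau$, so that bound would force $\kappa\gg\tau^3$. Lemma \ref{sandwich} allows $\kappa=K\tau$ instead. The replacement error in Theorem \ref{t1} is then of order $\tau^3/\sqrt n$, which tends to zero whenever $\log p=o(n^{1/3})$.

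\medskip
3. The order $2m\alpha+2$ in Theorem \ref{t2} cannot be lowered. Let $p=\lfloor n^\alpha\rfloor$, and let $x_{11}$ be symmetric with variance one and $P(|x_{11}|>u)\sim cu^{-\rho}$, where $c>0$ and $2<\rho<2m\alpha+2$. Take $m$ consecutive blocks of $\lfloor p/m\rfloor$ columns. Let $(k,i_1)$ maximize $|x_{ki}|$ over the first block. For $l\ge2$, let $i_l$ maximize $|x_{ki}|$ over the $l$th block in this same row $k$. Ties are broken by the order of the indices.

For each $\epsilon>0$, the largest of $N$ independent copies of $|x_{11}|$ exceeds $N^{1/\rho-\epsilon}$ with probability tending to one as $N\to\infty$. Also, $k$ is independent of the last $m-1$ blocks, and $(1+m\alpha)/\rho>1/2$. Hence, for some $\eta>0$, we have $|x_{ki_1}\cdots x_{ki_m}|\ge n^{1/2+\eta}$ with probability tending to one. Given the absolute values of all the data, reversing the sign of $x_{ki_1}$ preserves the law, and it changes the $(i_1,\dots,i_m)$ entry of $\mathbf T$ by twice this product. Thus $\liminf P(W_n\ge n^\eta)\ge1/2$, and \eqref{gumbel} fails. By symmetry, the limit law for the one-sided maximum fails too.

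\medskip
4. For $m=2$, the moment condition of Theorem \ref{t2} is that of \cite{HMY}, namely $E|x_{11}|^r<\infty$ with $p=O(n^{(r-2)/4})$. Theorem 4.1 in the arXiv version of that paper states the same growth rate for all $m$. For $m\ge3$, the example above shows that the exponent has to be reduced to $(r-2)/(2m)$, as in Theorem \ref{t2}.

\section{Proofs}

\subsection{Some Technical Lemmas}

For $s,y\in\R^N$ define
\[
f(s)=\exp\Big\{-\sum_{j=1}^Ne^{s_j}\Big\},\qquad
\pi_j(s)=\frac{e^{s_j}}{\sum_{i=1}^Ne^{s_i}},
\]
and let $R(s,y)=f(s+y)-f(s)-y^T\nabla f(s)-\frac12y^T\nabla^2f(s)\,y$. The first lemma bounds this remainder by an average over the coordinates of $y$, with weights that do not depend on $y$.

\begin{lemma}\label{taylor}
For $2\le q\le3$, $0<b\le\infty$ and $s,y\in\R^N$,
\[
|R(s,y)|\le10\,I(\|y\|>b)+10\sum_{j=1}^N\pi_j(s)\,|y_j|^qe^{3(|y_j|\wedge b)}.
\]
\end{lemma}

\begin{proof}
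Put $Q(u)=\sum_je^{s_j+uy_j}$ and $h(u)=e^{-Q(u)}$, so that $R(s,y)=h(1)-h(0)-h'(0)-\frac12h''(0)$. Write $\av{w}_u=\sum_j\pi_j(s+uy)w_j$, and apply functions to $y$ coordinatewise. Then $Q^{(i)}=Q\av{y^i}_u$ and
\[
h'=-Q'e^{-Q},\qquad h''=(Q'^2-Q'')e^{-Q},\qquad h'''=(-Q'^3+3Q'Q''-Q''')e^{-Q}.
\]
H\"older's inequality and the power series of $e^Q$ give
\begin{equation}\label{der}
|h^{(i)}(u)|\le(Q+3Q^2+Q^3)e^{-Q}\av{|y|^i}_u\le6\av{|y|^i}_u,\qquad i=1,2,3.
\end{equation}

Suppose that $\|y\|>b$. Since $0<h<1$, the cases $i=1,2$ of \eqref{der} yield
\[
|R(s,y)|\le1+6\av{|y|}_0+3\av{|y|^2}_0\le10+9\av{|y|^q}_0,
\]
which suffices.

Suppose now that $\|y\|\le b$. For $0\le u\le1$,
\[
\av{|y|^3}_u=\frac{\av{|y|^3e^{uy}}_0}{\av{e^{uy}}_0}
\le\av{|y|^3e^{|y|}}_0\,\av{e^{|y|}}_0\le\av{|y|^3e^{2|y|}}_0.
\]
The first inequality uses the Cauchy--Schwarz bound $1\le\av{e^{uy}}_0\av{e^{-uy}}_0$. The second holds because two increasing functions of $|y_j|$ have nonnegative covariance under the weights $\pi_j(s)$. By Taylor's formula, \eqref{der} and the bound $x^{3-q}\le e^x$ for $x\ge0$,
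\[
|R(s,y)|\le\av{|y|^3e^{2|y|}}_0\le\av{|y|^qe^{3|y|}}_0.\qedhere
\]
\end{proof}

In the rest of this subsection, the integers $d=d_n$ and the thresholds $\tau=\tau_n>0$ in \eqref{Z} satisfy
\begin{equation}\label{level}
\tau\to\infty,\qquad 2d\,\varphi(\tau)/\tau\to\lambda\in(0,\infty).
\end{equation}
In particular, $d\to\infty$. We next compute the Laplace transform of $Z_K$ in the normal case.

\begin{lemma}\label{gauss}
Let $G\sim N(0,I_d)$. For fixed $K\ge2$ and $a>0$,
\[
Ee^{-aZ_K(G)}\to L(K,a):=\exp\big\{-\lambda a^{1/K}\Gamma(1-1/K)\big\}.
\]
\end{lemma}

\begin{proof}
By independence and symmetry, $Ee^{-aZ_K(G)}=(1-\epsilon_n)^d$, where
\[
\epsilon_n=2\int_0^\infty\Big(1-\exp\big\{-ae^{K\tau(x-\tau)}-ae^{-K\tau(x+\tau)}\big\}\Big)\varphi(x)\,dx.
\]
The substitution $x=\tau+u/\tau$ gives
\[
d\,\epsilon_n=\frac{2d\,\varphi(\tau)}{\tau}\int_{-\tau^2}^\infty
\Big(1-\exp\big\{-ae^{Ku}-ae^{-K(u+2\tau^2)}\big\}\Big)e^{-u-u^2/(2\tau^2)}\,du.
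\]
For $u\ge-\tau^2$ the integrand is at most $(1\wedge2ae^{Ku})e^{-u}$, which is integrable on $\R$ because $K>1$. By dominated convergence,
\[
d\,\epsilon_n\to\lambda\int_{-\infty}^\infty\big(1-e^{-ae^{Ku}}\big)e^{-u}\,du
=\lambda a^{1/K}\int_0^\infty w^{-1/K}e^{-w}\,dw.
\]
In the last step we integrated by parts and set $w=ae^{Ku}$. The last integral is $\Gamma(1-1/K)$.
\end{proof}

The third lemma leads from $Z_K$ back to the maximum.

\begin{lemma}\label{sandwich}
For $K\ge2$, $a>0$ and $v\in\R^d$,
\[
e^{-aZ_K(v)}-e^{-a}\le I(\|v\|\le\tau)\le e^{-aZ_K(v)}+1-e^{-aZ_2(v)}.
\]
\end{lemma}

\begin{proof}
The left side never exceeds $1$, and the right side is never negative. If $\|v\|>\tau$, then $Z_K(v)>1$ and the left side is negative. If $\|v\|\le\tau$, then no exponent in \eqref{Z} is positive, so $Z_K(v)\le Z_2(v)$ and the right side is at least $1$.
\end{proof}

The three lemmas combine into a criterion that covers both theorems.

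\begin{proposition}\label{main}
Assume \eqref{level}. For each $n$, let $Y_1,\dots,Y_n$ be i.i.d.\ random vectors in $\R^d$ with mean zero and covariance matrix $I_d$, and put $S=n^{-1/2}\sum_{k=1}^nY_k$. Suppose that there are $q\in(2,3]$ and $B=B_n>0$ such that
\begin{equation}\label{A}
nP(\|Y_1\|>B)\to0
\end{equation}
and, for every fixed $c>0$,
\begin{equation}\label{B}
n\Big(\frac{\tau}{\sqrt n}\Big)^q\max_{1\le j\le d}
E\Big[|Y_{1j}|^q\exp\Big\{\frac{c\tau}{\sqrt n}\big(|Y_{1j}|\wedge B\big)\Big\}\Big]\to0.
\end{equation}
Then $P(\|S\|\le\tau)\to e^{-\lambda}$.
\end{proposition}

\begin{proof}
{\it Step 1: replacement}. Fix $K\ge2$ and $a>0$. Let $G_1,\dots,G_n$ be i.i.d.\ $N(0,I_d)$ vectors, independent of the $Y_k$, and let $G=n^{-1/2}\sum_kG_k$. With $\delta=K\tau/\sqrt n$, define vectors in $\R^{2d}$ by
\[
U_k=\delta(Y_k,-Y_k),\qquad V_k=\delta(G_k,-G_k),\qquad s=(\log a-K\tau^2)(1,\dots,1).
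\]
Then $e^{-aZ_K(S)}=f(s+\sum_kU_k)$ and $e^{-aZ_K(G)}=f(s+\sum_kV_k)$.

The vector $H_k=s+\sum_{i<k}U_i+\sum_{i>k}V_i$ is independent of $(U_k,V_k)$. The vectors $U_k$ and $V_k$ have the same mean and covariance matrix, and the first and second derivatives of $f$ are bounded. So the Taylor terms of order at most two cancel in expectation, and
\begin{align*}
Ee^{-aZ_K(S)}-Ee^{-aZ_K(G)}&=\sum_{k=1}^nE\big[f(H_k+U_k)-f(H_k+V_k)\big]\\
&=\sum_{k=1}^nE\big[R(H_k,U_k)-R(H_k,V_k)\big].
\end{align*}
Apply Lemma \ref{taylor} with $b=\delta B$ to $U_k$ and with $b=\infty$ to $V_k$. The weights $\pi_j(H_k)$ sum to one and are independent of $(U_k,V_k)$. Hence the last sum is at most, in absolute value,
\[
10nP(\|Y_1\|>B)+10n\delta^q\max_jE\big[|Y_{1j}|^qe^{3\delta(|Y_{1j}|\wedge B)}\big]
+10n\delta^qE\big[|G_{11}|^qe^{3\delta|G_{11}|}\big].
\]
The first two terms tend to zero by \eqref{A} and \eqref{B}. Since $E|Y_{1j}|^q\ge1$, condition \eqref{B} also gives $n\delta^q\to0$. Thus $\delta\to0$, and the third term tends to zero as well. By Lemma \ref{gauss},
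\[
Ee^{-aZ_K(S)}\to L(K,a)\qquad\text{for all }K\ge2,\ a>0.
\]

{\it Step 2: passage to the maximum}. Taking expectations in Lemma \ref{sandwich}, we obtain
\[
L(K,a)-e^{-a}\le\liminf_{n\to\infty}P(\|S\|\le\tau)\le\limsup_{n\to\infty}P(\|S\|\le\tau)\le L(K,a)+1-L(2,a).
\]
As $K\to\infty$ with $a$ fixed, $L(K,a)\to e^{-\lambda}$. The lower and upper bounds therefore become
\[
e^{-\lambda}-e^{-a}\qquad\text{and}\qquad e^{-\lambda}+1-e^{-\lambda\sqrt{\pi a}}.
\]
Both are valid for every $a>0$. Let $a\to\infty$ in the first and $a\to0$ in the second.
\end{proof}

\subsection{Main Proofs}

Let $d=\binom pm$, and let $Y_k\in\R^d$ have the coordinates $x_{ki_1}\cdots x_{ki_m}$ with $i_1<\cdots<i_m$. Then $Y_1,\dots,Y_n$ are i.i.d.\ and $W_n=\|S\|$. Every coordinate has the law of $\xi=x_{11}\cdots x_{1m}$, with mean zero and variance one. In the product of two different coordinates of $Y_k$, some $x_{ki}$ occurs exactly once, so that product has mean zero. Thus $Y_k$ has covariance matrix $I_d$.

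Fix $z\in\R$ and, for large $n$, put $\tau=(2m\log p-\log\log p+z)^{1/2}$. Then $\tau\to\infty$ and
\[
\frac{2d\,\varphi(\tau)}{\tau}\sim\frac{2p^m}{m!}\cdot
\frac{p^{-m}\sqrt{\log p}\;e^{-z/2}}{\sqrt{2\pi}\,\sqrt{2m\log p}}
=\frac{e^{-z/2}}{m!\sqrt{m\pi}}=:\lambda.
\]
So \eqref{level} holds, and \eqref{gumbel} is the assertion $P(\|S\|\le\tau)\to e^{-\lambda}$. It remains to choose $q$ and $B$ satisfying \eqref{A} and \eqref{B}. For \eqref{A} we use the union bound $P(\|Y_1\|>B)\le d\,P(|\xi|>B)$.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\gamma=\alpha/m$. Since $|\xi|^\gamma\le\max_{i\le m}|x_{1i}|^\alpha$, we have
\[
M:=Ee^{t_0|\xi|^\gamma}\le mEe^{t_0|x_{11}|^\alpha}<\infty.
\]
Let $\ell=\log(nd)$, so that $\ell=o(n^\beta)$ and $\tau=O(\ell^{1/2})$. Choose $q=3$ and $B=(2\ell/t_0)^{1/\gamma}$. By Markov's inequality, $nd\,P(|\xi|>B)\le M/(nd)\to0$, which gives \eqref{A}.

Next, $|\xi|\wedge B\le B^{1-\gamma}|\xi|^\gamma$. Since $1/\gamma-1/2=1/(2\beta)$,
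\[
\frac{\tau B^{1-\gamma}}{\sqrt n}=O\Big(\frac{\ell^{1/(2\beta)}}{\sqrt n}\Big)\to0.
\]
For fixed $c$ and large $n$, the expectation in \eqref{B} is therefore at most $E[|\xi|^3e^{t_0|\xi|^\gamma/2}]<\infty$. The factor in front of it is $\tau^3/\sqrt n$, which tends to zero because $\beta\le1/3$. This gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $r=2m\alpha+2$. Then $E|\xi|^r=(E|x_{11}|^r)^m<\infty$ and $nd=O(n^{r/2})$. Choose $q=r\wedge3$ and $B=\sqrt n$. Condition \eqref{A} follows from
\[
nd\,P(|\xi|>\sqrt n)\le\frac{nd}{n^{r/2}}\,E\big[|\xi|^rI(|\xi|>\sqrt n)\big]\to0.
\]
Since $\tau=O(\sqrt{\log n})$, the expression in \eqref{B} is at most
\[
n^{1-q/2}\,\tau^qe^{c\tau}E|\xi|^q=n^{1-q/2+o(1)}.
\]
This tends to zero because $q>2$.
\end{proof}

\end{document}
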